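\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_0}

\title{Variational existence theory for localised buckles\\ of a compressed cylindrical shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct fully localised solutions, on the whole plane, of the von K\'arm\'an--Donnell equations for a thin cylindrical shell under axial compression. For every $\mu>0$ the elastic energy has a minimiser among deflections with shortening $\mu$. The set of minimisers is energetically stable, and each minimiser is a smooth buckle held by a load strictly below the classical buckling load. This load tends to the classical value as $\mu\downarrow0$ and to zero as $\mu\to\infty$. We also obtain a localised buckle at almost every subcritical load. No smallness is assumed: strict sub-additivity is deduced from the far field, which always allows two buckles to attract each other.

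\medskip\noindent
{\bf R\'esum\'e.} Nous construisons des solutions localis\'ees, dans le plan entier, des \'equations de von K\'arm\'an--Donnell pour une coque cylindrique en compression axiale. L'\'energie atteint son minimum pour tout raccourcissement prescrit, et l'ensemble des minimiseurs est \'energ\'etiquement stable. Une solution localis\'ee existe aussi pour presque toute charge sous-critique.
\end{abstract}

\section{Introduction}

\subsection{The elastic problem}

A thin cylindrical shell of radius $r$ and thickness $h$ is compressed along its axis. We measure the axial and circumferential coordinates $z=(x,y)$ in a unit proportional to $(rh)^{1/2}$, so that the shell fills the plane in the limit $h/r\to0$. Its normal deflection $w$ and Airy stress function $\phi$ satisfy the von K\'arm\'an--Donnell equations
\begin{align}
\Delta^2w+\lambda w_{xx}-\phi_{xx}-2[w,\phi]&=0,\label{vk1}\\
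\Delta^2\phi+w_{xx}+[w,w]&=0\label{vk2}
\end{align}
in $\R^2$, where
$$[u,v]=\tfrac12u_{xx}v_{yy}+\tfrac12u_{yy}v_{xx}-u_{xy}v_{xy}$$
and $\lambda$ is the dimensionless load (we use the normalisation of Hor\'ak, Lord and Peletier \cite{HLP06}). The classical buckling load is $\lambda=2$. A \emph{localised buckle} is a smooth solution with $w\not\equiv0$ such that $w,\phi\to0$ as $|z|\to\infty$ and $\nabla w,\nabla\phi\in H^m(\R^2)$ for every $m$.

Real shells collapse well below the classical load (von K\'arm\'an and Tsien \cite{KT}, Koiter \cite{Koiter}), and a localised dimple is now regarded as the nucleus of this collapse. It has been computed by Hor\'ak, Lord and Peletier \cite{HLP06,HLP08}, Kreilos and Schneider \cite{KS} and Groh and Pirrera \cite{GP}, and probed experimentally by Virot \emph{et al.}\ \cite{VKSR}; see Bramburger, Hill and Lloyd \cite{BHL} for localised patterns in general. The closest rigorous result is in \cite{HLP06}, where a mountain-pass solution is found for almost every subcritical load on a sufficiently large \emph{bounded} domain. The computed dimple becomes independent of the domain as the latter grows, but the proof gives no information about localisation. Peletier \cite{Peletier} treats a one-dimensional model by constrained minimisation, and Tobasco \cite{Tobasco} gives energy scaling bounds for a bounded shell. We know of no earlier proof that \eqref{vk1}, \eqref{vk2} have a localised solution at any load.

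Define $\phi(w)$ by $\Delta\phi(w)=-\Delta^{-1}(w_{xx}+[w,w])$. The elastic energy (bending plus membrane) and the shortening are
$$\E=\B+\M,\qquad \B(w)=\tfrac12\|\Delta w\|_0^2,\qquad \M(w)=\tfrac12\|\Delta\phi(w)\|_0^2,\qquad \Sh(w)=\tfrac12\|w_x\|_0^2,$$
where $\|\cdot\|_0$ is the norm of $L^2(\R^2)$. Equation \eqref{vk1} is the Euler--Lagrange equation for $\F_\lambda=\E-\lambda\Sh$. Let $\D$ be the set of real functions whose (unitary) Fourier transforms lie in $C_0^\infty(\R^2\setminus\{0\})$, and let $X$ and $Y$ be its completions in the norms
$$\|w\|_X^2=\|\Delta w\|_0^2+\|\Delta^{-1}w_{xx}\|_0^2,\qquad \|w\|_Y^2=\|\Delta w\|_0^2+\|w_x\|_0^2 .$$
These are weighted $L^2$ spaces of Fourier transforms, and $X\subseteq Y$ because $\|w_x\|_0^2\le\|\Delta w\|_0\|\Delta^{-1}w_{xx}\|_0$. Lemma \ref{bracket} shows that $\E$ is a continuous polynomial on $X$ and that $X=\{w\in Y:\E(w)<\infty\}$. We put
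$$c_\mu=\inf\{\E(w):w\in X,\ \Sh(w)=\mu\}$$
and denote the set of minimisers by $D_\mu$.

\begin{theorem}\label{main}
The following statements hold for every $\mu>0$.
\begin{enumerate}
\item The set $D_\mu$ is non-empty. For each $w\in D_\mu$ the pair $(w,\phi(w))$ is a localised buckle with a load $\lambda\in(0,2)$.
\item If $\{w_n\}\subseteq X$ satisfies $\Sh(w_n)\to\mu$ and $\E(w_n)\to c_\mu$, then a subsequence converges in $X$, after translations, to an element of $D_\mu$.
\end{enumerate}
\end{theorem}

\begin{remark}[energetic stability under displacement control]
Consider any evolution $w(t)\in X$ along which $\Sh$ is constant and $\E$ does not exceed its initial value. Part (ii) shows, by contradiction, that $w(t)$ stays in a prescribed neighbourhood of $D_\mu$ whenever $w(0)$ is sufficiently close to $D_\mu$.
\end{remark}

\subsection{Heuristics}

The linearised equations have the solution $w=\cos(k\cdot z)$ at the load
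$$\lambda(k)=\frac{|k|^4}{k_1^2}+\frac{k_1^2}{|k|^4}\ \ge\ 2,$$
with equality on the \emph{Koiter circles} $|k|^2=|k_1|$. A deflection which spreads out and becomes small should therefore cost at least twice its shortening. The critical wave vectors $(1,0)$ and $(\frac12,\pm\frac12)$ are in resonance, and a packet made from them costs less.

This is the situation in which Groves, Hewer and Wahl\'en \cite{GHW}, following Buffoni \cite{Buffoni}, construct hydroelastic solitary waves, and we adopt their scheme. The energy is minimised under a quadratic constraint, a wave packet brings the infimum below the linear threshold, the bending term controls minimising sequences without any penalisation, and concentration-compactness reduces the problem to strict sub-additivity. In \cite{GHW} this last property comes from a small-amplitude expansion, so that $\mu$ has to be small.

Here we use a different mechanism. The Koiter circles pass through the origin, where they osculate the parabolas $k_1=\pm k_2^2$. A buckle therefore has a long tail, and its strength is fixed by the shortening, since $[w,w]$ looks like $-\Sh(w)\partial_y^2\delta$ from far away. The interaction energy of two buckles, as a function of their separation, turns out to have a bounded Fourier transform which is discontinuous at the origin. Such a function cannot be non-negative up to an integrable error, so the buckles attract in some relative position. Binding through far fields is a familiar idea (Lieb and Thirring \cite{LT}; Manton, Schroers and Singer \cite{MSS}), but in this form it needs no pointwise asymptotics.

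At the other extreme, the folded pattern of Yoshimura \cite{Yoshimura} shortens the shell at almost no cost. This suggests that buckles occur throughout the subcritical range, which is the content of our second theorem.

\begin{theorem}\label{loads}\quad
\begin{enumerate}
\item The loads of the minimisers satisfy $0<2-\lambda\lesssim\mu^{1/2}$ as $\mu\downarrow0$ and $\lambda\to0$ as $\mu\to\infty$, uniformly over $D_\mu$.
\item There is a localised buckle for almost every $\lambda\in(0,2)$.
\end{enumerate}
\end{theorem}

We do not prove that the exceptional set in (ii) is empty, or that a minimiser consists of a single dimple.

\section{The constrained minimisation problem}\label{cmp}

We write $u^z=u(\cdot-z)$ and
$$\rho(k)=(|k_1|+k_2^2)^{1/2},\qquad \sigma_Rk=(k_1/R^2,k_2/R),\qquad t(k)=k_1^2/k_2^4,$$
and fix an even real function $A$ such that $\hat A\in C_0^\infty(\R^2)$ is non-negative, and positive on $[-1,1]^2$. The bracket has the two representations
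\begin{align}
[u,v]&=-\tfrac12\big((u_xv_x)_{yy}-(u_xv_y+u_yv_x)_{xy}+(u_yv_y)_{xx}\big),\label{div}\\
\widehat{[u,v]}(k)&=\frac1{4\pi}\int(l\times m)^2\,\hat u(l)\hat v(m)\,\dd m,\qquad l=k-m.\label{four}
\end{align}
Lemmata \ref{bracket} and \ref{energy} collect the properties of the bracket and of $\E$ which are needed below.

\begin{lemma}\label{bracket}
Suppose that $u,v,s\in Y$.
\begin{enumerate}
\item The estimates $\|\Delta^{-1}[u,v]\|_0\lesssim\|u\|_Y\|v\|_Y$ and $\|\Delta^{-1}[u,u]\|_0\lesssim\|u_x\|_0\|\Delta u\|_0$ hold.
\item The form $T(u,v,s):=\ip{\Delta u}{\Delta^{-1}[v,s]}$ is symmetric and equals
$$-\tfrac12\int(u_xv_xs_{yy}+u_xv_{yy}s_x+u_{yy}v_xs_x)\,\dd z.$$
\item The operator $u\mapsto\Delta^{-1}[u,v]$ is compact from $Y$ to $L^2(\R^2)$.
\item One has $\int\|\Delta^{-1}[u,v^z]\|_0^2\,\dd z\le\min\big(\|\Delta u\|_0^2\|v\|_0^2,\ \|\nabla u\|_0^2\|\nabla v\|_0^2\big)$.
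\item One has $|\widehat{[u,v]}(k)|\lesssim\rho(k)^2\|u\|_Y\|v\|_Y$, and $R^2\widehat{[u,v]}(\sigma_Rk)\to\frac1{4\pi}k_2^2\ip{u_x}{v_x}$ as $R\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By density we may take $u,v\in\D$. We treat the three terms in \eqref{div} separately. The first is harmless because $u_x,v_x\in H^1\subseteq L^4$. Since $\partial_x\int v_y^2\,\dd y=-2\int v_xv_{yy}\,\dd y$, we have
$$\|v_y\|_{L^\infty_xL^2_y}^2\le2\|v_x\|_0\|v_{yy}\|_0,\qquad \|u_x\|_{L^2_xL^\infty_y}^2\le2\|u_x\|_0\|u_{xy}\|_0,$$
which bounds $u_xv_y$, and likewise $u_yv_x$, in $L^2$. For the third term put $f=u_yv_y$ and $\tau_hf=f(x+h,y)-f(x,y)$. The inequality
$$\frac{k_1^4}{|k|^4}\le\min\Big(1,\frac{k_1^2}{k_2^2}\Big)\lesssim\int_0^{1/|k_2|}|\ee^{\ii hk_1}-1|^2\,\frac{\dd h}{h}$$
and Plancherel's theorem in $x$ give
$$\|\Delta^{-1}f_{xx}\|_0^2\lesssim\int_0^\infty\|\tau_hf\|^2_{L^2_xL^1_y}\frac{\dd h}{h^2}
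\lesssim\int_0^\infty\big(\|u\|_Y^2\|\tau_hv_y\|_0^2+\|v\|_Y^2\|\tau_hu_y\|_0^2\big)\frac{\dd h}{h^2}.$$
Now $\int_0^\infty h^{-2}\|\tau_hv_y\|_0^2\,\dd h$ is a multiple of $\int|k_1|k_2^2|\hat v|^2\,\dd k\le\|v\|_Y^2$, and the first estimate follows. To obtain the second, apply the first to $u(\cdot/b)$ and optimise over $b>0$.

(ii) The form is symmetric on $\D$ by \eqref{four}. Equation \eqref{div} and integration by parts give $T(u,u,u)=-\frac32\int u_x^2u_{yy}\,\dd z$. Polarise and extend by continuity.

(iii), (iv) Note that
\begin{equation}\label{cross}
|l\times m|\le|l+m|\min(|l|,|m|),\qquad \int\frac{\min(|l|,|m|)^4}{|l|^4}\,\dd l=2\pi|m|^2 .
\end{equation}
The map $\Delta u\mapsto\Delta^{-1}[u,v]$ is therefore Hilbert--Schmidt when $v\in\D$, and (iii) follows from (i) by approximating $v$. By Plancherel's theorem in $z$, the integral in (iv) equals
$$\frac14\iint\frac{(l\times m)^4}{|l+m|^4}\,|\hat u(l)|^2|\hat v(m)|^2\,\dd l\,\dd m,$$
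to which we apply the first part of \eqref{cross}.

(v) Label the vectors $k,l,m$ as $a,b,c$ with $\rho(a)\le\rho(b)\le\rho(c)$. Then
$$|l\times m|=|a\times b|\le\rho(a)^2\rho(b)+\rho(a)\rho(b)^2\le2\rho(k)\rho(l)\rho(m),$$
and the bound follows from \eqref{four} and the Cauchy--Schwarz inequality. The limit is evident from \eqref{div} when $u,v\in\D$, and the bound extends it to $Y$.
\end{proof}

In particular
\begin{equation}\label{deriv}
\dd\F_\lambda[w]v=\ip{\Delta w}{\Delta v}-\lambda\ip{w_x}{v_x}-\ip{\Delta\phi(w)}{\Delta^{-1}(v_{xx}+2[w,v])}
\end{equation}
for $w,v\in X$. We abbreviate $K=\Delta+\Delta^{-1}\partial_x^2$; its symbol vanishes on the Koiter circles.

\begin{lemma}\label{energy}
Suppose that $w\in X$.
\begin{enumerate}
\item The estimate $\|w\|_X\lesssim\E(w)^{1/2}+\E(w)^{3/2}$ holds.
\item The dilation $w_{(b)}=b^2w(\cdot/b)$ multiplies $\B$, $\Sh$ and $\M$ by $b^2$, $b^4$ and $b^6$ respectively.
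\item One has
\begin{equation}\label{square}
\E(w)-2\Sh(w)=\tfrac12\|Kw+\Delta^{-1}[w,w]\|_0^2-T(w,w,w).
\end{equation}
\item If $v_n\rightharpoonup0$ in $X$, then $\E(w+v_n)=\E(w)+\E(v_n)+o(1)$, the same is true of $\Sh$, and $\dd\F_\lambda[w+v_n]v\to\dd\F_\lambda[w]v$ for each $v\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{bracket}(i) gives
$$\|\Delta^{-1}w_{xx}\|_0\le\|\Delta\phi\|_0+C\|\Delta w\|_0^{3/2}\|\Delta^{-1}w_{xx}\|_0^{1/2},$$
which implies (i). Part (ii) holds because $\phi(w_{(b)})=b^4\phi(\cdot/b)$. For (iii), observe that $Kw+\Delta^{-1}[w,w]=\Delta w-\Delta\phi$ and $\ip{\Delta w}{\Delta\phi}=2\Sh(w)-T(w,w,w)$.

For (iv) we write
$$\Delta\phi(w+v_n)=\Delta\phi(w)+\Delta\phi(v_n)-2\Delta^{-1}[w,v_n].$$
The last term tends to zero in $L^2$ by Lemma \ref{bracket}(iii). The second is bounded and tends weakly to zero, since $T(\psi,v_n,v_n)=\ip{\Delta v_n}{\Delta^{-1}[\psi,v_n]}\to0$ for each $\psi\in\D$. All three assertions follow, the last by \eqref{deriv} and Lemma \ref{bracket}(iii).
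\end{proof}

The next proposition supplies the test functions. The use of a mollified Yoshimura pattern in part (iii) is taken from \cite{HLP06}.

\begin{proposition}\label{test}\quad
\begin{enumerate}
\item The function $\mu\mapsto c_\mu$ is continuous, non-decreasing and sub-additive on $[0,\infty)$, with $c_0=0$.
\item The inequality $c_\mu<2\mu$ holds for every $\mu>0$.
\item One has $c_\mu/\mu\to0$ as $\mu\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Dilation shows that $c_{b^4\mu}$ lies between $b^2c_\mu$ and $b^6c_\mu$, which gives continuity and monotonicity. Sub-additivity follows by applying Lemma \ref{energy}(iv) to $w_1+w_2^z$ with $|z|\to\infty$.

(ii) Let $u=A(\varepsilon z)(\cos x+\cos\frac x2\cos\frac y2)$. Its spectrum lies within $O(\varepsilon)$ of six points on the Koiter circles, so that $\|Ku\|_0=O(1)$. Moreover $\|\Delta^{-1}[u,u]\|_0\lesssim\|\nabla u\|_{L^4}^2\lesssim\varepsilon^{-1}$ by \eqref{div}, and averaging over the periodic factor gives
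$$T(u,u,u)=\varepsilon^{-2}\Big(\tfrac3{64}\int A^3\,\dd z+o(1)\Big),\qquad \int A^3\,\dd z>0 .$$
For $w=\varepsilon^{3/2}u$ the right-hand side of \eqref{square} is thus at most $C\varepsilon^3-c\varepsilon^{5/2}$, which is negative for small $\varepsilon$. Since $\Sh(w)$ is positive, continuous in $\varepsilon$ and $O(\varepsilon)$, the claim holds for all small $\mu$, and hence for all $\mu$ by sub-additivity.

(iii) In view of (i) it suffices to show that $\inf\E/\Sh=0$. The infimum of $\E/\Sh$ over the dilations of a given function is $2(\B\M)^{1/2}/\Sh$, so we have to make $\B\M/\Sh^2$ small.

Triangulate the lattice generated by $(0,2)$ and $(1,1)$ with edges $\pm(0,2)$, $\pm(1,1)$, $\pm(1,-1)$. Let $W$ be the piecewise affine interpolant of $\frac12y^2$, let $W_\varepsilon$ be its mollification at scale $\varepsilon$, and put $p=W_\varepsilon-\frac12y^2$. The function $p$ is smooth and periodic. Denoting mean values by a bar, we have $\overline{p_x^2}\to\frac14$ as $\varepsilon\downarrow0$ and $\overline{(\Delta p)^2}\lesssim\varepsilon^{-1}$.

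Near an edge, $W$ is the sum of an affine function and a function of one variable. The function $G=p_{xx}+[p,p]=\det D^2W_\varepsilon$ therefore vanishes outside discs of radius $O(\varepsilon)$ around the lattice points. It is $O(\varepsilon^{-2})$ and has mean zero, and there is one disc in each cell. Its Fourier coefficients are hence $O(\min(1,\varepsilon|k|))$, so that
\begin{equation}\label{yosh}
\overline{(\Delta^{-1}G)^2}\lesssim\varepsilon^2|\log\varepsilon|,\qquad
\overline{(\Delta p)^2}\cdot\overline{(\Delta^{-1}G)^2}\to0\quad\text{as }\varepsilon\downarrow0 .
\end{equation}

It remains to localise $p$ for fixed $\varepsilon$. Add a constant to $p$ so that $\bar p=\frac12\overline{p_y^2}$, and set $w=\chi_Lp$, where $\chi_L=\chi(x/L,y/L^2)$ and $\chi\in C_0^\infty(\R^2;[0,1])$. As $L\to\infty$,
$$2L^{-3}\Sh(w)\to\overline{p_x^2}\,\|\chi\|_0^2,\qquad 2L^{-3}\B(w)\to\overline{(\Delta p)^2}\,\|\chi\|_0^2 .$$
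By \eqref{div}, $-\Delta\phi(w)$ is obtained by applying the bounded multiplier $|k|^{-2}(k_1^2,k_1k_2,k_2^2)$ to
$$N(w)=\big(w-\tfrac12w_y^2,\ w_xw_y,\ -\tfrac12w_x^2\big),$$
and $\|N(w)-\chi_LN(p)\|_0\le L^{3/2}(C_p\|\chi-\chi^2\|_0+o(1))$. Expand $N(p)$ in its absolutely convergent Fourier series. The non-constant modes contribute $\chi_L\Delta^{-1}G$, up to $o(L^{3/2})$ in $L^2$. The constant mode contributes $o(L^{3/2})$, because its first component is zero and $k_2/|k|\to0$ under the scaling of $\hat\chi_L$. Thus
$$\limsup_{L\to\infty}\big(2L^{-3}\M(w)\big)^{1/2}\le\Big(\overline{(\Delta^{-1}G)^2}\Big)^{1/2}\|\chi\|_0+C_p\|\chi-\chi^2\|_0 .$$
Let $\chi$ approach the characteristic function of a square, and then use \eqref{yosh}.
\end{proof}

We turn to the regularity of critical points. If $w\in X$ and $\phi=\phi(w)$, we write $P=[w,w]$, $Q=2[w,\phi]$ and
$$d(k)=|k|^8-\lambda k_1^2|k|^4+k_1^4 .$$

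\begin{lemma}\label{reg}
Suppose that $0<\lambda\le2$.
\begin{enumerate}
\item For $w$ in a bounded subset of $X$ there is a decomposition $\phi(w)=\phi'+\phi''$ with $\|\phi'\|_Y\lesssim1$ and $\|\Delta\phi''\|_0\lesssim\|\dd\F_\lambda[w]\|_{X^*}$.
\item If $w\ne0$ is a critical point of $\F_\lambda$, then $\phi\in Y$ and
\begin{equation}\label{solve}
\hat w=\frac{|k|^4\hat Q+k_1^2\hat P}{d},\qquad \hat\phi=\frac{k_1^2\hat Q-(|k|^4-\lambda k_1^2)\hat P}{d}.
\end{equation}
\item If in addition $\lambda<2$, then $|\hat w|+|\hat\phi|\lesssim(|k_1|+|k|^2)^{-1}$ and $(w,\phi)$ is a localised buckle.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{deriv} and Lemma \ref{bracket}(i), the functional $v\mapsto\ip{\Delta\phi}{\Delta^{-1}v_{xx}}$ is the sum of $-\dd\F_\lambda[w]$ and a functional which is bounded on $Y$. Hence
$$k_1^2\hat\phi=(|k_1|+|k|^2)\,a+(|k|^2+k_1^2|k|^{-2})\,b,\qquad \|a\|_0\lesssim1,\quad\|b\|_0\lesssim\|\dd\F_\lambda[w]\|_{X^*}.$$
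Define $k_1^2\hat\phi''$ to be the second term where $|k_1|\ge|k|^2$, and zero elsewhere. Then $|k|^2|\hat\phi''|\le2|b|$ and $|k_1\hat\phi'|\le2|a|+|k|^2|\hat\phi|$.

(ii) Here $\phi''=0$. Using the symmetry of $T$ in \eqref{deriv}, we find that
\begin{equation}\label{system}
(|k|^4-\lambda k_1^2)\hat w+k_1^2\hat\phi=\hat Q,\qquad |k|^4\hat\phi-k_1^2\hat w=-\hat P,
\end{equation}
and \eqref{solve} is the solution of this system.

(iii) The bound follows from Lemma \ref{bracket}(v) and $d\ge(1-\frac12\lambda)(|k|^8+k_1^4)$. Since $\rho^{-2}$ is locally integrable, it shows that $\hat w,\hat\phi\in L^1$ and $\nabla w,\nabla\phi\in L^2$. In particular $w$ and $\phi$ are continuous functions which vanish at infinity. Because $P,Q\in L^1$, equation \eqref{solve} gives $|\hat w|+|\hat\phi|\lesssim|k|^{-4}$ for large $|k|$, so that $D^2w,D^2\phi\in H^{1/2}\subseteq L^4$. Hence $P,Q\in L^2$ and $D^2w,D^2\phi\in H^2$. The spaces $H^m$, $m\ge2$, are algebras, and induction completes the proof.
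\end{proof}

\begin{lemma}\label{mult}
Each $w\in D_\mu$, $\mu>0$, is a critical point of $\F_\lambda$ for some $\lambda\in(0,2]$, and
\begin{equation}\label{poho}
\B(w)+3\M(w)=2\lambda\mu .
\end{equation}
If $\lambda=2$, then the quadratic form $\dd^2\F_2[w]$ is non-negative on $X$.
\end{lemma}

\begin{proof}
The multiplier $\lambda$ exists because $\dd\Sh[w]w=2\mu\neq0$. The function
$$(a,b)\mapsto\E(aw_{(b)})=a^2b^2\B(w)+b^6\M(aw)$$
is a polynomial whose partial derivatives at $(1,1)$ are $2\lambda\mu$ and $2\B(w)+6\M(w)$. It is minimal at this point on the curve $a^2b^4=1$. This yields \eqref{poho}, and hence $\lambda>0$.

If $\Sh(u)\le\mu$, then $c_\mu\le\E(u)+2(\mu-\Sh(u))$ by Proposition \ref{test}, that is $\F_2(w)\le\F_2(u)$. Taking $u=aw$ with $a\uparrow1$ gives $\lambda\le2$. If $\lambda=2$, taking $u=w+sv$ with $s\downarrow0$ shows that $\dd^2\F_2[w](v,v)\ge0$ on the half-space $\{\dd\Sh[w]v<0\}$, and therefore on all of $X$.
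\end{proof}

Two facts remain to be established in Section \ref{ssa}. Every minimiser has $\lambda<2$ (Proposition \ref{sub}), and $c_{\mu_1+\mu_2}<c_{\mu_1}+c_{\mu_2}$ whenever $c_{\mu_1}$ and $c_{\mu_2}$ are attained (Theorem \ref{bind}). Granting them, we prove the main results. We use the lemma of Lions \cite{Lions} in the following form: a bounded sequence in $H^1(\R^2)$ which does not tend to zero in $L^4(\R^2)$ has, after translations, a subsequence with a non-zero weak limit.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\Sh(w_n)\to\mu$ and $\E(w_n)\to c_\mu$. The sequence is bounded in $X$ by Lemma \ref{energy}(i).

\emph{Vanishing} does not occur. Indeed \eqref{square} and Lemma \ref{bracket}(ii) give
$$\tfrac32\|w_{nx}\|_{L^4}^2\|w_{nyy}\|_0\ \ge\ 2\Sh(w_n)-\E(w_n)\ \to\ 2\mu-c_\mu>0 .$$
After translating and passing to a subsequence we thus have $w_n=w+v_n$ with $v_n\rightharpoonup0$ and $\mu_1:=\Sh(w)\in(0,\mu]$. Lemma \ref{energy}(iv) and Proposition \ref{test}(i) show that $\Sh(v_n)\to\mu-\mu_1$ and
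$$c_\mu=\E(w)+\lim_{n\to\infty}\E(v_n)\ge c_{\mu_1}+c_{\mu-\mu_1}\ge c_\mu .$$
Hence $w\in D_{\mu_1}$ and $\E(v_n)\to c_{\mu-\mu_1}$.

\emph{Dichotomy} is the case $\mu_1<\mu$. The same argument then applies to $\{v_n\}$ and produces $\mu_2\in(0,\mu-\mu_1]$ such that $D_{\mu_2}$ is non-empty and
$$c_\mu=c_{\mu_1}+c_{\mu_2}+c_{\mu-\mu_1-\mu_2}>c_{\mu_1+\mu_2}+c_{\mu-\mu_1-\mu_2}\ge c_\mu,$$
which is absurd.

\emph{Concentration} is the remaining case $\mu_1=\mu$. Here $\E(v_n)\to0$, so that $v_n\to0$ in $X$ by Lemma \ref{energy}(i). This proves (ii) and shows that $D_\mu$ is non-empty. The rest of (i) follows from Lemma \ref{mult}, Proposition \ref{sub} and Lemma \ref{reg}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{loads}]
(i) Equation \eqref{poho} gives $\lambda\le3c_\mu/(2\mu)$, which tends to zero as $\mu\to\infty$. For $\mu\le1$ we have $\|w\|_X\lesssim\mu^{1/2}$, and the equation $\dd\F_\lambda[w]w=0$ implies that
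$$(1-\tfrac12\lambda)\|w\|_X^2\le\|w\|_X^2-\lambda\|w_x\|_0^2\lesssim\|w\|_X^3 .$$

(ii) As in \cite{HLP06} we use Struwe's monotonicity trick, here in the form given by Jeanjean \cite[Theorem 1.1]{Jeanjean}. It applies to $C^1$ functionals $\E-\lambda\Sh$ on a Banach space with $\Sh\ge0$ and $\E$ coercive. Suppose that, for all $\lambda$ in an interval of positive numbers, the mountain-pass level $m_\lambda$ between two fixed points exceeds the values at these points. Then for almost every such $\lambda$ there is a bounded Palais--Smale sequence at level $m_\lambda$.

Fix $\lambda_0\in(0,2)$ and use Proposition \ref{test}(iii) to choose $w_0$ with $\F_{\lambda_0}(w_0)<0$. Near the origin $\F_\lambda(w)\ge\frac14(2-\lambda)\|w\|_X^2-C\|w\|_X^3$, so the hypotheses hold on $[\lambda_0,2)$ with the points $0$ and $w_0$, and $m_\lambda>0$. Let $\{w_n\}$ be a bounded Palais--Smale sequence at this level. By \eqref{deriv} and Lemma \ref{reg}(i),
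$$2m_\lambda+o(1)=2\F_\lambda(w_n)-\dd\F_\lambda[w_n]w_n=\ip{\Delta\phi(w_n)}{\Delta^{-1}[w_n,w_n]}=T(\phi_n',w_n,w_n)+o(1).$$
The last term is $O(\|w_{nx}\|_{L^4})$ by Lemma \ref{bracket}(ii). After translations a subsequence therefore has a non-zero weak limit. This limit is a critical point by Lemma \ref{energy}(iv), and a localised buckle by Lemma \ref{reg}(iii). Finally let $\lambda_0\downarrow0$.
\end{proof}

\section{Strict sub-additivity}\label{ssa}

The argument rests on the behaviour of a critical point at low frequencies, which we describe first.

\begin{lemma}\label{far}
Let $w\neq0$ be a critical point of $\F_\lambda$, where $0<\lambda\le2$, and put
$$\alpha=\tfrac1{4\pi}\|w_x\|_0^2>0,\qquad \beta=\tfrac1{2\pi}\ip{w_x}{\phi_x}.$$
For each $\delta>0$ the estimate $|\hat w|+|\hat\phi|\lesssim\rho^{-2}$ holds near the origin on the set $\{|t(k)-1|\ge\delta\}$. If $t=t(k)\in(0,\infty)\setminus\{1\}$, then as $R\to\infty$
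\begin{gather*}
R^2\hat P(\sigma_Rk)\to\alpha k_2^2,\qquad R^2\hat Q(\sigma_Rk)\to\beta k_2^2,\\
\frac{k_2^2}{R^2}\,\hat w(\sigma_Rk)\to\frac{\alpha t+\beta}{1-\lambda t+t^2},\qquad
\frac{k_2^2}{R^2}\,\hat\phi(\sigma_Rk)\to\frac{\beta t-\alpha(1-\lambda t)}{1-\lambda t+t^2}.
\end{gather*}
\end{lemma}

\begin{proof}
We have $d\ge(|k|^4-k_1^2)^2$, and $|k|^4=k_2^4+o(\rho^4)$ as $k\to0$. Hence $d\gtrsim\rho^8$ on the stated set. Now insert Lemma \ref{bracket}(v) into \eqref{solve}.
\end{proof}

A non-negative function with a bounded Fourier transform is integrable, so that its transform is continuous. The next lemma is a version of this classical fact which tolerates small negative parts and a singularity near the parabolas $t=1$. We put $\Phi=A^2$, so that $\hat\Phi$ has compact support and is positive on $[-1,1]^2$.

\begin{lemma}\label{pos}
Let $g\in L^2(\R^2)$ be real, and set $g_R(x,y)=R^3g(R^2x,Ry)$ and $u_R=g_R*\Phi$. Assume that
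\begin{enumerate}
\item $u_R\ge-CR^{-1}-m_R$ for all large $R$, where $m_R\ge0$ and $\|m_R\|_{L^1}\le C$;
\item for each $\delta>0$ the function $\hat g$ is bounded near the origin on $\{|t(k)-1|\ge\delta\}$;
\item $\hat g(\sigma_Rk)\to\gamma(t(k))$ whenever $t(k)\in(0,\infty)\setminus\{1\}$, where $\gamma$ is continuous on this set.
\end{enumerate}
Then $\gamma$ is constant.
\end{lemma}

\begin{proof}
Note that $\hat u_R(k)=2\pi\hat g(\sigma_Rk)\hat\Phi(k)$ and
\begin{equation}\label{crude}
n(R):=\|u_R\|_\infty\le\|g_R\|_0\|\Phi\|_0\lesssim R^{3/2}.
\end{equation}
Choose a Schwartz function $\Psi\ge0$ with $\Psi\ge1$ on $[-1,1]^2$ and $\operatorname{supp}\hat\Psi\subseteq[-\frac12,\frac12]^2$. For $1\le a\le b$ put $\Psi_{a,b}(x,y)=\Psi(x/a^2,y/b)$. We claim that
\begin{equation}\label{claim}
\|u_R*\Psi_{a,b}\|_\infty\lesssim1+(a/b)^2\,n(bR),
\end{equation}
uniformly in $a$, $b$ and large $R$.

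Split the Fourier transform of $u_R*\Psi_{a,b}$ with the factors $\theta(b^2k_1)$ and $1-\theta(b^2k_1)$, where $\theta\in C_0^\infty(-1,1)$ equals one on $[-\frac12,\frac12]$. On the support of the second part $|k_1|\ge\frac12b^{-2}\ge2k_2^2$, so this part is bounded in $L^1$ by (ii). In the Fourier integral of the first part we substitute $k=\sigma_b\kappa$. The result is a constant multiple of $(a/b)^2$ times a rescaling of the function whose Fourier transform is
$$\hat u_{bR}(\kappa)\cdot\theta(\kappa_1)\,\hat\Psi(a^2b^{-2}\kappa_1,\kappa_2)\,\frac{\hat\Phi(\sigma_b\kappa)}{\hat\Phi(\kappa)} .$$
The multiplier of $\hat u_{bR}$ is supported in $[-1,1]^2$ and bounded with all its derivatives, uniformly in $a$ and $b$. It is therefore the transform of a function which is bounded in $L^1$, and \eqref{claim} follows.

Hypothesis (i) gives $|u_R|\le u_R+2CR^{-1}+2m_R$, whence
\begin{equation}\label{abs}
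\big\||u_R|*\Psi_{a,b}\big\|_\infty\lesssim1+a^2bR^{-1}+(a/b)^2\,n(bR).
\end{equation}
The spectrum of $u_R$ lies in a fixed compact set, so $n(R)$ is bounded by a multiple of the supremum of $\int|u_R|$ over unit squares. Taking $a=1$ in \eqref{abs}, we obtain
$$n(R)\le C_1(1+bR^{-1})+C_1b^{-2}n(bR),$$
with $C_1$ independent of $b$. Fix $b>1$ with $C_1b^{-2}\le b^{-7/4}$. Iterating this inequality and using \eqref{crude}, we find that $n(R)$ is bounded for large $R$.

A subsequence of $\{u_R\}$ thus has a weak-$*$ limit $u\in L^\infty$. By \eqref{abs} with $a=b$, the integral of $|u|$ over $\{|x|\le b^2,\ |y|\le b\}$ is bounded independently of $b$. Hence $u\in L^1$ and $\hat u$ is continuous. By (ii), (iii) and dominated convergence, $\hat u=2\pi\hat\Phi\,\gamma(t)$ wherever $t\in(0,\infty)\setminus\{1\}$. Since $t(\sigma_Rk)=t(k)$ and $\sigma_Rk\to0$, we conclude that $\gamma\equiv\hat u(0)/(2\pi\hat\Phi(0))$.
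\end{proof}

Our first application shows that a minimiser cannot be held at the classical load, because its far field would destabilise the axisymmetric mode $\cos x$.

\begin{proposition}\label{sub}
The load of each $w\in D_\mu$, $\mu>0$, satisfies $\lambda<2$.
\end{proposition}

\begin{proof}
Suppose that $\lambda=2$, and put $f=2w+\phi\in Y$. Expanding \eqref{square} to second order and using Lemma \ref{mult}, we find that
$$T(f,v,v)\le\tfrac12\|Kv+2\Delta^{-1}[w,v]\|_0^2,\qquad v\in X .$$
Let $a_R(x,y)=R^{-3/2}A(x/R^2,y/R)$ and $v_R=a_R\ee^{\ii x}$. We apply this inequality to the real and imaginary parts of $v_R^z$ and add the results. A direct calculation gives
$$[v_R,\bar v_R]=[a_R,a_R]-\tfrac12(a_R^2)_{yy}.$$
Furthermore $\|a_R\|_Y\lesssim R^{-2}$, and $\|Kv_R\|_0\lesssim R^{-2}$ because the symbol of $K$ is $O(R^{-2})$ on the spectrum of $v_R$. With Lemma \ref{bracket}(i) it follows that
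$$\ip{f_{yy}}{(a_R^z)^2}\ge-CR^{-4}-8\|\Delta^{-1}[w,v_R^z]\|_0^2 .$$
Take $g=f_{yy}$ in Lemma \ref{pos}. For $z=(R^2x_0,Ry_0)$ the left-hand side is $R^{-3}u_R(x_0,y_0)$. Hypothesis (i) therefore holds with
$$\|m_R\|_{L^1}=8\int\|\Delta^{-1}[w,v_R^z]\|_0^2\,\dd z\le8\|\Delta w\|_0^2\|A\|_0^2,$$
by Lemma \ref{bracket}(iv), whose proof also applies to complex $v$. Lemma \ref{far} provides (ii) and (iii) with
$$\gamma(t)=-\frac{(2\beta-\alpha)+(\beta+4\alpha)t}{(1-t)^2}.$$
This function is constant only if its numerator vanishes identically, which is impossible because $\alpha>0$. We have thus contradicted Lemma \ref{pos}.
\end{proof}

The second application is the binding of two minimisers.

\begin{theorem}\label{bind}
Suppose that $\mu_1,\mu_2>0$ and that $D_{\mu_1}$, $D_{\mu_2}$ are non-empty. Then
$$c_{\mu_1+\mu_2}<c_{\mu_1}+c_{\mu_2}.$$
\end{theorem}

\begin{proof}
Put $\mu=\mu_1+\mu_2$, assume that $c_\mu=c_{\mu_1}+c_{\mu_2}$, and choose $w_j\in D_{\mu_j}$ with stress function $\phi_j$ and load $\lambda_j$. By sub-additivity the function $\E(a_1w_1)+\E(a_2w_2)$ is minimal at $a_1=a_2=1$ on the curve $a_1^2\mu_1+a_2^2\mu_2=\mu$. Hence $\lambda_1=\lambda_2=:\lambda$, and $\lambda<2$ by Proposition \ref{sub}.

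Consider $u=w_1+w_2^z$, and write $N_z=\Delta^{-1}[w_1,w_2^z]$ and $s(z)=\ip{w_{1x}}{w_{2x}^z}$. Then
$$\Sh(u)=\mu+s,\qquad \Delta\phi(u)=\Delta\phi_1+\Delta\phi_2^z-2N_z .$$
We expand $\F_\lambda(u)$ and eliminate the terms which are linear in $N_z$ by means of the equations $\dd\F_\lambda[w_1]w_2^z=0$ and $\dd\F_\lambda[w_2^z]w_1=0$. The result is the exact formula
\begin{equation}\label{inter}
\E(u)-\lambda s=c_{\mu_1}+c_{\mu_2}+J(z)+2\|N_z\|_0^2,
\end{equation}
where
$$J(z)=\lambda s(z)-\ip{\Delta w_1}{\Delta w_2^z}+\ip{\Delta\phi_1}{\Delta\phi_2^z}-\ip{\phi_{1x}}{w_{2x}^z}-\ip{w_{1x}}{\phi_{2x}^z}.$$

By Lemma \ref{reg}(iii), the Fourier transforms of $\Delta w_j$, $w_{jx}$, $\Delta\phi_j$ and $\phi_{jx}$ lie in $L^2\cap L^\infty$. Each of the five inner products in $J$ is therefore a bounded, square-integrable function of $z$ which vanishes at infinity. The same is true of $\|N_z\|_0$, by Lemma \ref{bracket}(i), (iii), (iv) and the fact that $\nabla w_j\in L^2$. Let $\omega(z)$ be the sum of the moduli of these six functions, so that $\omega^2\in L^1$. Equation \eqref{poho} shows that
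$$\B(u)+3\M(u)=2\lambda\mu+O(\omega).$$

For large $|z|$ we restore the constraint by dilating $u$ with $b^4=\mu/(\mu+s)$. This gives
$$c_\mu\le b^2\B(u)+b^6\M(u)=\E(u)-\frac{s}{2\mu}\big(\B(u)+3\M(u)\big)+O(s^2)=\E(u)-\lambda s+O(\omega^2).$$
Comparing with \eqref{inter}, we find that $J\ge-C\omega^2$ for large $|z|$. Since $J$ is bounded, $J\ge-m$ on $\R^2$ for some non-negative $m\in L^1$. Thus $g=J$ satisfies hypothesis (i) of Lemma \ref{pos}.

On the other hand, \eqref{system} shows that
$$\frac{\hat J}{2\pi}=(\lambda k_1^2-|k|^4)\hat w_1\overline{\hat w_2}+|k|^4\hat\phi_1\overline{\hat\phi_2}-k_1^2\big(\hat\phi_1\overline{\hat w_2}+\hat w_1\overline{\hat\phi_2}\big)=-\hat Q_1\overline{\hat w_2}-\hat P_1\overline{\hat\phi_2}.$$
This function is bounded, and by Lemma \ref{far} hypothesis (iii) holds with
$$\frac{\gamma(t)}{2\pi}=\alpha_1\alpha_2-\frac{(\alpha_1t+\beta_1)(\alpha_2t+\beta_2)}{1-\lambda t+t^2}.$$
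The numerator of the fraction is a quadratic with real zeros, because $\alpha_1\alpha_2>0$. The denominator has no real zeros, because $0<\lambda<2$. Hence $\gamma$ is not constant, in contradiction to Lemma \ref{pos}.
\end{proof}

The proofs of Theorems \ref{main} and \ref{loads} are now complete. Since every $c_\mu$ is attained, Theorem \ref{bind} shows \emph{a posteriori} that $c_\mu$ is strictly sub-additive on the whole of $(0,\infty)$.

\begin{remark}
Lemma \ref{far} and Fatou's lemma imply that
$$\|w\|_0^2=R\int\big|R^{-2}\hat w(\sigma_Rk)\big|^2\,\dd k$$
is infinite for every non-zero critical point of $\F_\lambda$, $0<\lambda<2$. The buckles found here thus have finite energy but do not decay exponentially, and a minimisation over $H^2(\R^2)$ would have no solution.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHL} J. J. Bramburger, D. J. Hill and D. J. B. Lloyd, Localized patterns, SIAM Rev. 68 (2026) 217--292.

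\bibitem{Buffoni} B. Buffoni, Existence and conditional energetic stability of capillary-gravity solitary water waves by minimisation, Arch. Ration. Mech. Anal. 173 (2004) 25--68.

\bibitem{GP} R. M. J. Groh and A. Pirrera, On the role of localizations in buckling of axially compressed cylinders, Proc. R. Soc. A 475 (2019) 20190006.

\bibitem{GHW} M. D. Groves, B. Hewer and E. Wahl\'en, Variational existence theory for hydroelastic solitary waves, C. R. Math. Acad. Sci. Paris 354 (2016) 1078--1086; arXiv:1604.04459.

\bibitem{HLP06} J. Hor\'ak, G. J. Lord and M. A. Peletier, Cylinder buckling: the mountain pass as an organizing center, SIAM J. Appl. Math. 66 (2006) 1793--1824.

\bibitem{HLP08} J. Hor\'ak, G. J. Lord and M. A. Peletier, Numerical variational methods applied to cylinder buckling, SIAM J. Sci. Comput. 30 (2008) 1362--1386.

\bibitem{Jeanjean} L. Jeanjean, On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999) 787--809.

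\bibitem{KT} T. von K\'arm\'an and H.-S. Tsien, The buckling of thin cylindrical shells under axial compression, J. Aeronaut. Sci. 8 (1941) 303--312.

\bibitem{Koiter} W. T. Koiter, On the stability of elastic equilibrium, PhD thesis, Delft, 1945.

\bibitem{KS} T. Kreilos and T. M. Schneider, Fully localized post-buckling states of cylindrical shells under axial compression, Proc. R. Soc. A 473 (2017) 20170177.

\bibitem{LT} E. H. Lieb and W. E. Thirring, Universal nature of van der Waals forces for Coulomb systems, Phys. Rev. A 34 (1986) 40--46.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, parts 1 and 2, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984) 109--145 and 223--283.

\bibitem{MSS} N. S. Manton, B. J. Schroers and M. A. Singer, The interaction energy of well-separated Skyrme solitons, Comm. Math. Phys. 245 (2004) 123--147.

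\bibitem{Peletier} M. A. Peletier, Sequential buckling: a variational analysis, SIAM J. Math. Anal. 32 (2001) 1142--1168.

\bibitem{Tobasco} I. Tobasco, Axial compression of a thin elastic cylinder: bounds on the minimum energy scaling law, Comm. Pure Appl. Math. 71 (2018) 304--355.

\bibitem{VKSR} E. Virot, T. Kreilos, T. M. Schneider and S. M. Rubinstein, Stability landscape of shell buckling, Phys. Rev. Lett. 119 (2017) 224101.

\bibitem{Yoshimura} Y. Yoshimura, On the mechanism of buckling of a circular cylindrical shell under axial compression, NACA Technical Memorandum 1390, 1955.

\end{thebibliography}

\end{document}
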